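\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\kb}{k_{\operatorname{bin}}}
\newcommand{\defn}[1]{{\bf #1}}

\begin{document}

\title{Averages of compressible functions and exact agnostic regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

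\begin{abstract}
We study sample compression for classes of real-valued functions. In analogy with the representation of a type as a rounded average of compressible types, we show that on any labelled sample, each function in a class of finite pseudo-dimension is a true average of compressible functions which cross none of the labels. It follows that every class of pseudo-dimension $d$ has an exact agnostic compression scheme of size $O(d2^d)$ for the $\ell_1$ loss. This answers the question of Attias, Hanneke, Kontorovich and Sadigurschi whether a bound independent of the sample size exists.
\end{abstract}

\maketitle

\section{Introduction}

The sum $\sum_i|t-y_i|$ is minimised when $t$ is a median of the $y_i$, so the best constant fit to a sample in the $\ell_1$ loss can be recorded by keeping one data point. For affine functions on $\mathbb{R}^n$ there is a similar reason: some best fit is determined by the data points it passes through, and $n+1$ of them suffice. For a non-linear class this reasoning breaks down. The best fit may pass through no data point, and may move whenever the multiplicity of a point changes (Example~\ref{exa:improper}). One can still hope to recover, from boundedly many data points and bits, a function which fits the whole sample at least as well as every member of the class. Such a procedure is an \emph{exact agnostic compression scheme} (Definition~\ref{def:scheme}).

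For binary classes, Moran and Yehudayoff \cite{MY} proved that finite VC-dimension gives compression of bounded size, and Cai et al.\ \cite{Cai} recently made the bound near-quadratic. For regression, David, Moran and Yehudayoff \cite{DMY} showed that exact agnostic compression of bounded size is impossible for the square loss. Attias, Hanneke, Kontorovich and Sadigurschi \cite{AHKS} extended this to the $\ell_p$ losses with $1<p<\infty$, and gave exact schemes for linear regression in $\ell_1$ and $\ell_\infty$. For general classes, the schemes of \cite{HKS,AHKS,AHR} either require a perfect fit to exist or allow an additive error in the $\ell_1$ loss. It was asked in \cite{AHKS} whether every class of pseudo-dimension $d$ has an exact agnostic scheme for the $\ell_1$ loss of size $d$ or $O(d)$, and, more basically, whether it has one of any size depending only on $d$.

We answer the last question positively (Corollary~\ref{cor:concave}). A related result is the theorem of Bays, Kaplan and Simon \cite[Theorem~5.2]{BKS} that a type in an NIP formula, although it need not be compressible, is a \emph{rounded average} of boundedly many compressible types. They use it to obtain \emph{honest} definitions, that is, definitions whose errors can only go in a prescribed direction \cite[Corollary~5.23]{BKS}. Our results for functions are analogous, with two differences.

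First, the values of a function $f$ on the sample are real numbers which cannot be transmitted; only the labels can. Even so, we construct compressible functions $g^-\leq f\leq g^+$ with no label strictly between them (Proposition~\ref{prop:honest}). These honest bounds are rounded averages, with the rounding threshold moved away from $1/2$. Between them the $\ell_1$ loss is linear.

Second, a linear loss is preserved by true averages and not by rounded ones. We show that on any finite set, $f$ is a convex combination of compressible functions (Theorem~\ref{thm:average}). The dyadic roundings of $f$ can be described by boundedly many points, but the description also needs unboundedly many bits. We remove the bits by counting the types of the sample points over the description. If there are many types, a choice among the points can carry the bits. If there are few, the corresponding binary digit of $f$ can be distributed over the average, one type at a time.

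Together these give Theorem~\ref{thm:main}, which does not mention a loss. It has the following consequences.

$\bullet$ Exact agnostic schemes of size $O(d2^d)$ exist for the $\ell_1$ loss, the quantile losses, and more generally all losses with boundedly many concave pieces (Corollary~\ref{cor:concave}).

$\bullet$ If the labels lie in $\{0,1\}$, size $O(d^2\log^2(2d))$ is enough for the $\ell_1$ loss (Corollary~\ref{cor:binary}).

$\bullet$ All classes of finite pseudo-dimension have exact agnostic $\ell_p$ schemes of bounded size if and only if $p\leq1$ or $p=\infty$ (Corollary~\ref{cor:lp}).

We do not obtain size $O(d)$. That bound would imply the sample compression conjecture for binary classes, and it remains open.

\section{Preliminaries}

Throughout, $X$ is a set, $\F\subseteq[0,1]^X$ is non-empty, and $d\geq1$ is an integer bounding the pseudo-dimension of $\F$. Constants hidden in $O(\cdot)$ are absolute.

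\subsection{Samples and decoders}

An \emph{example} is a pair $(x,y)\in X\times[0,1]$, and $y$ is its \emph{label}. A \emph{sample} $S$ is a finite non-empty sequence of examples. A point may occur several times, with the same or different labels. We write $X_S$ for the set of points occurring in $S$.

\begin{definition}
A \defn{decoder} is a map $\rho$ which assigns a function $X\to[0,1]$ to each pair consisting of a finite sequence of examples and a finite string of bits. Given $\rho$, a function is \defn{$k$-compressible over $S$} if it equals $\rho(B,\beta)$ for some sequence $B$ of at most $k$ examples from $S$ and some string $\beta$ of at most $k$ bits.
\end{definition}

For given $\rho$, $S$ and $k$, only finitely many functions are $k$-compressible over $S$.

\begin{definition}\label{def:scheme}
For a \emph{loss} $\ell:[0,1]^2\to\mathbb{R}$, put $\err_S(g)=\sum_{(x,y)\in S}\ell(g(x),y)$. An \defn{exact agnostic compression scheme of size $k$} for $\F$ and $\ell$ is a decoder such that for every sample $S$, some $g$ which is $k$-compressible over $S$ satisfies
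\[\err_S(g)\leq\inf_{f\in\F}\err_S(f).\]
\end{definition}

The $\ell_p$ loss is $|t-y|^p$ for $0<p<\infty$. For $p=\infty$ we take $\err_S(g)=\max_{(x,y)\in S}|g(x)-y|$.

We specify a decoder by saying what is transmitted to it. Whenever it has to choose an object with some property, the choice is fixed in advance as a function of the data received. On malformed input it returns $0$. A point of $X_S$ is transmitted by sending any example at that point. Descriptions can be concatenated, at the cost of a constant factor for delimiters.

\begin{remark}
If $B$ is required to be an unordered set, its order and repetitions can be restored with $O(k\log k)$ further bits. Our main bound is then still $2^{O(d)}$.
\end{remark}

\subsection{Pseudo-dimension}

A \emph{condition} is a pair $c=(x,I)$, where $x\in X$ and $I\subseteq\mathbb{R}$ is a half-line, open or closed and in either direction. We write $h\vDash c$ if $h(x)\in I$.

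\begin{definition}
The \defn{pseudo-dimension} of $\F$ is the VC-dimension of the family of sets $\{c\mid h\vDash c\}$, for $h\in\F$, on the set of all conditions.
\end{definition}

Shattering a finite set involves finitely many functions, so the endpoints of the half-lines can be moved off the values of these functions. Hence this agrees with the usual definition, which uses only conditions $h(x)\geq t$.

\begin{remark}\label{rem:pdim}
The same observation shows that the closure of $\F$ in the product space $[0,1]^X$ has the same pseudo-dimension as $\F$. Also, if $T_x:[0,1]\to[0,1]$ is non-decreasing for each $x$, then the class of functions $x\mapsto T_x(h(x))$, for $h\in\F$, has pseudo-dimension at most $d$. Indeed, each condition on such a function is equivalent to a condition on $h$.
\end{remark}

\begin{fact}\cite{Assouad}\label{fac:dual}
The family of sets $\{h\in\F\mid h\vDash c\}$, for $c$ a condition, has VC-dimension less than $2^{d+1}$.
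\end{fact}

\begin{fact}\cite{VC,LLS}\label{fac:vc}
There is an absolute constant $C_0$ with the following property. Let $\lambda$ be a probability measure on a finite set, let $\mathcal A$ be a family of subsets of VC-dimension at most $D\geq1$, and let $r\geq C_0D$ be an integer. Then there is a sequence of $r$ points whose empirical measure is within $1/30$ of $\lambda$ on every member of $\mathcal A$.
\end{fact}

We say that such a sequence \emph{approximates} $\lambda$.

\subsection{Binary compression}

\begin{fact}\label{fac:binary}
There is a function $\kb$ such that every binary class of VC-dimension at most $d$ has a decoder with the following property. For every concept and every finite subset of the domain, one can transmit at most $\kb(d)$ points of the subset, the values of the concept on them, and at most $\kb(d)$ bits, so that the decoded binary function agrees with the concept on the whole subset.

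One may take $\kb(d)=O(d2^d)$ \cite{MY}, and even $\kb(d)=O(d^2\log^2(2d))$ \cite{Cai}.
\end{fact}

The existence of $\kb$ is also the combinatorial content of \cite[Corollary~5.12]{BKS}. The bound from \cite{Cai} is needed only in Corollary~\ref{cor:binary}.

\section{Rounded averages and honest bounds}

The aim of this section is to trap a function between two compressible functions without crossing any label.

\begin{definition}
Given a sample $S$, a function $f\in\F$ and $x\in X_S$, let
\begin{align*}
a_{S,f}(x)&=\max\big(\{0\}\cup\{y\mid (x,y)\in S,\ y\leq f(x)\}\big),\\
b_{S,f}(x)&=\min\big(\{1\}\cup\{y\mid (x,y)\in S,\ y\geq f(x)\}\big).
\end{align*}
\end{definition}

Thus $a_{S,f}\leq f\leq b_{S,f}$, and no label at $x$ lies strictly between $a_{S,f}(x)$ and $b_{S,f}(x)$. The main result of the section is:

\begin{proposition}\label{prop:honest}
There is a decoder such that for every sample $S$ and every $f\in\F$, there are functions $g^-,g^+$ which are $O(d2^d)$-compressible over $S$ and satisfy
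\[a_{S,f}\leq g^-\leq f\leq g^+\leq b_{S,f}\quad\text{on }X_S.\]
\end{proposition}

\subsection{Rounded averages with unequal thresholds}

We need a form of the rounded average theorem in which different conditions are met with different frequencies. Over a finite set it follows from the minimax argument of \cite{MY}. Fix an integer $N=O(2^d)$ which is divisible by $3$ and at least $C_02^{d+1}$.

\begin{lemma}\label{lem:rounded}
Let $\W\subseteq\F$ be finite, let $\C$ be a finite non-empty set of conditions, and let $p:\C\to[0,1]$. Suppose that for every probability measure $\lambda$ on $\C$ there is $h\in\W$ with
\[\lambda\{c\mid h\vDash c\}\geq\sum_{c\in\C}\lambda(c)p(c).\]
Then there are $h_1,\dots,h_N\in\W$ such that each $c\in\C$ is satisfied by at least $(p(c)-\frac1{30})N$ of them.
\end{lemma}

\begin{proof}
Apply the minimax theorem to the payoff $1_{h\vDash c}-p(c)$. It gives a probability measure $\mu$ on $\W$ with $\mu\{h\mid h\vDash c\}\geq p(c)$ for all $c\in\C$. By Facts~\ref{fac:dual} and~\ref{fac:vc}, some sequence of length $N$ approximates $\mu$ on these sets.
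\end{proof}

\subsection{Dominating an unknown vector}

The decoder will have to satisfy conditions $h(x)\geq f(x)$ without being told the numbers $f(x)$. The next lemma lets it satisfy a constant fraction of them. It is a version of known results on dominating sets in majority tournaments \cite{ABKKW,BCT,CRW}; we include a proof.

\begin{lemma}\label{lem:dominate}
Let $V\subseteq[0,1]^r$ be compact and non-empty. There are $v^1,\dots,v^{200}\in V$ such that for every $u\in V$, some $v^n$ satisfies $v^n_i\geq u_i$ for at least $2r/5$ of the coordinates $i$.
\end{lemma}

\begin{proof}
For fixed $u$, the lists which work for $u$ form a closed subset of $V^{200}$. By compactness we may therefore assume that $V$ is finite.

Let $P(v,u)$ be the fraction of coordinates $i$ with $v_i\geq u_i$. Then $P(v,u)+P(u,v)\geq1$. So if $v$ and $u$ are drawn independently from the same distribution, $P(v,u)$ has mean at least $1/2$. By the minimax theorem there is a probability measure $\mu$ on $V$ with $\mathbb{E}_{v\sim\mu}P(v,u)\geq1/2$ for all $u\in V$.

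Draw $v^1,\dots,v^{200}$ independently from $\mu$, and let
\[\Delta_i=\sup_t\Big|\tfrac1{200}|\{n\mid v^n_i\geq t\}|-\mu\{v\mid v_i\geq t\}\Big|.\]
The Dvoretzky--Kiefer--Wolfowitz inequality \cite{Massart} gives $\Pr(\Delta_i>s)\leq2e^{-400s^2}$, so $\mathbb{E}\Delta_i\leq\sqrt{\pi/400}<1/10$. Fix an outcome with $\frac1r\sum_i\Delta_i\leq1/10$. For every $u\in V$, the average of $P(v^n,u)$ over $n$ is then at least $1/2-1/10=2/5$.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:honest}}

\begin{proof}
By Remark~\ref{rem:pdim} we may assume that $\F$ is closed, hence compact. It is enough to construct $g^+$, since $g^-$ is obtained by applying the same construction to $1-\F$ with the labels $1-y$.

Let $r=\lceil C_0d\rceil$. We first describe some members of $\F$. Suppose that the decoder receives points $x_1,\dots,x_r$, pairs $(x'_1,t_1),\dots,(x'_r,t_r)$ and a number $n\leq200$. It forms the compact set
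\[\F'=\{h\in\F\mid h(x'_i)\leq t_i\text{ for all }i\leq r\}.\]
It applies Lemma~\ref{lem:dominate} to the image of $\F'$ under $h\mapsto(h(x_1),\dots,h(x_r))$, and returns a member of $\F'$ which maps to $v^n$.

Now fix $S$ and $f$, and write $b=b_{S,f}$. Let $\W$ be the finite set of functions returned when all the points lie in $X_S$ and $t_i=b(x'_i)$. For such inputs $f\in\F'$, so $\F'$ is non-empty. Each $t_i$ is either a label at $x'_i$ or equal to $1$, so the members of $\W$ are $O(d)$-compressible over $S$.

For $x\in X_S$, let $c_x$ be the condition $h(x)\geq f(x)$ and let $c'_x$ be the condition $h(x)\leq b(x)$. Let $\C$ consist of all these conditions, and put $p(c_x)=11/30$ and $p(c'_x)=29/30$.

We check the hypothesis of Lemma~\ref{lem:rounded}. A probability measure on $\C$ is a convex combination of a probability measure $\lambda$ on the $c_x$ and a probability measure $\lambda'$ on the $c'_x$. By Fact~\ref{fac:vc}, choose $c_{x_1},\dots,c_{x_r}$ approximating $\lambda$ and $c'_{x'_1},\dots,c'_{x'_r}$ approximating $\lambda'$, on the sets $\{c\mid h\vDash c\}$ for $h\in\F$. Give these points to the decoder, with $t_i=b(x'_i)$. Since $f\in\F'$, for some $n$ the returned function $h\in\W$ satisfies at least $2r/5$ of the $c_{x_i}$. It satisfies all of the $c'_{x'_i}$. Hence
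\[\lambda\{c_x\mid h\vDash c_x\}\geq\tfrac25-\tfrac1{30}=\tfrac{11}{30},\qquad\lambda'\{c'_x\mid h\vDash c'_x\}\geq\tfrac{29}{30},\]
as required.

Let $h_1,\dots,h_N\in\W$ be given by Lemma~\ref{lem:rounded}. For $x\in X$, let $g^+(x)$ be the $(N/3)$-th largest of the numbers $h_1(x),\dots,h_N(x)$. If $x\in X_S$, then at least $N/3$ of these numbers are at least $f(x)$, and at most $N/15$ of them exceed $b(x)$. So $f(x)\leq g^+(x)\leq b(x)$. Concatenating the descriptions of the $h_i$ shows that $g^+$ is $O(dN)$-compressible over $S$.
\end{proof}

\section{True averages of compressible functions}

Labels play no part in this section. For a finite set $Y\subseteq X$, we call a function \emph{$k$-compressible over $Y$} if it is decoded from at most $k$ points of $Y$ and at most $k$ bits.

\begin{theorem}\label{thm:average}
There is a decoder such that for every finite non-empty $Y\subseteq X$ and every $f\in\F$, the restriction $f|_Y$ is a convex combination of restrictions of functions $X\to[0,1]$ which are $O(\kb(d))$-compressible over $Y$.
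\end{theorem}

A natural attempt is to write $f$ as the average of the indicator functions of its level sets. However, the level sets of $\F$ can have arbitrarily large VC-dimension.

\begin{example}
Let $h_1,\dots,h_n:X\to\{0,1\}$ be arbitrary, and put $f_i=(i-1+h_i/2)/n$. Then $f_1<\dots<f_n$ pointwise, so this class has pseudo-dimension at most $1$. But every $h_i$ is the indicator function of a level set. On a sample with equally many labels $0$ and $1$, the $\ell_1$ error of $f_i$ is
\[\frac{|S|}{2}-\frac1{2n}\sum_{(x,y)\in S}(2y-1)h_i(x).\]
So an exact scheme must match a $\frac1{2n}$ fraction of the best correlation attained by an arbitrary class of size $n$, using a description whose size does not depend on $n$.
\end{example}

\subsection{Roundings and their types}

For $j\geq1$ let $D_j=\{0,2^{-j},2\cdot2^{-j},\dots,1\}$. Define $R_j:[0,1]\to D_j$ by rounding $t$ down if $t\leq1/2$ and up if $t>1/2$. We use the following properties.
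\begin{enumerate}[(R1)]
\item $R_j(t)\leq1/2$ if and only if $t\leq1/2$, and $R_j(t)\to t$ as $j\to\infty$.
\item For $j\geq2$, the value $R_j(t)$ determines $R_{j-1}(t)$. The difference $R_j(t)-R_{j-1}(t)$ lies in $\{0,2^{-j}\}$ if $t\leq1/2$, and in $\{0,-2^{-j}\}$ if $t>1/2$.
\end{enumerate}

Let $k=\kb(d)$; we may assume $k\geq1$.

\begin{lemma}\label{lem:roundings}
There are an integer $K=O(k)$ and functions $q_{B,j,\beta}:X\to D_j$, indexed by $B\in X^k$, $j\geq1$ and $\beta\in\{0,1\}^{Kj}$, with the following property. For every finite non-empty $Y\subseteq X$, every $f\in\F$ and every $j\geq1$, there are $B\in Y^k$ and $\beta$ such that $q_{B,j,\beta}=R_j\circ f$ on $Y$.
\end{lemma}

\begin{proof}
Regard $\F$ as a binary class on the set of conditions. Apply Fact~\ref{fac:binary} to the concept $f$ and the finite set of conditions $h(x)\geq t$ and $h(x)>t$, for $x\in Y$ and $t\in D_j$. Each selected condition, together with its truth value, is specified by a point of $Y$ and $j+3$ bits. Padding if necessary, the whole description consists of some $B\in Y^k$ and $Kj$ bits.

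For any $x\in X$, the decoded binary function assigns truth values to the conditions $h(x)\geq t$ and $h(x)>t$ with $t\in D_j$. If these are the truth values for some number $u\in[0,1]$ in place of $h(x)$, they determine $R_j(u)$, and we let $q_{B,j,\beta}(x)=R_j(u)$. Otherwise we let $q_{B,j,\beta}(x)=0$. For $x\in Y$ we can take $u=f(x)$.
\end{proof}

The decoder can be given $B$, but $j$ and $\beta$ are too long to transmit as bits.

\begin{definition}
Let $B\in X^k$ and $j\geq0$. Write $x\equiv_{B,j}x'$ if $q_{B,i,\beta}(x)=q_{B,i,\beta}(x')$ for all $1\leq i\leq j$ and all $\beta\in\{0,1\}^{Ki}$. The classes of this relation are the \defn{$j$-types over $B$}.
\end{definition}

There is a single $0$-type, and the $(j+1)$-types refine the $j$-types. Put $K'=K+2$. For $j\geq1$, the number of $j$-types over $B$ is finite, and its logarithm to base $2$ is at most
\begin{equation}\label{eq:types}
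\sum_{i=1}^j(i+1)2^{Ki}\leq2^{K'j}.
\end{equation}
Number the pairs $(j,\beta)$ by positive integers, in order of increasing $j$. The number given to $(j,\beta)$ is also at most $2^{K'j}$.

Two points can serve as a name for an integer. If $x\equiv_{B,i-1}x'$ and $x\not\equiv_{B,i}x'$, then the decoder can recover $i$ from $B$, $x$ and $x'$. We say that $x,x'$ \emph{name} $i$.

\begin{lemma}\label{lem:type}
Let $B\in Y^k$, and let $E$ be a $j$-type over $B$ which meets $Y$. There is a set $E'\subseteq X$ with $E'\cap Y=E\cap Y$ which is described by $B$, two further points of $Y$, and one bit.
\end{lemma}

\begin{proof}
Pick $x\in E\cap Y$. Let $i\leq j$ be least such that the $i$-type $E'$ of $x$ satisfies $E'\cap Y=E\cap Y$. If $i=0$ then $E'=X$, and the bit records this case. Otherwise, by minimality, some $x'\in Y$ has the same $(i-1)$-type as $x$ but a different $i$-type. Then $x,x'$ name $i$, and $E'$ is determined by $B$, $x$ and $i$.
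\end{proof}

\subsection{Carrying bits by a choice of points}

The next lemma is the usual random construction of a disperser (compare \cite{CG}), arranged so that the range of messages need not be known in advance.

\begin{lemma}\label{lem:disperser}
Let $C\geq1$ be an integer, let $r=3C+4$, and let $A$ be a finite set. There is a map $\varphi:A^r\to\{1,2,\dots\}$ such that for every $Z\subseteq A$ of size $Q\geq2$ with $\log_2|A|\leq Q^C$, the image $\varphi(Z^r)$ contains $\{1,\dots,Q^C\}$.
\end{lemma}

\begin{proof}
Choose the values of $\varphi$ independently, taking the value $n$ with probability $1/(n(n+1))$. Fix $Q\geq2$ with $\log_2|A|\leq Q^C$. For $|Z|=Q$ and $n\leq Q^C$, the probability that $n\notin\varphi(Z^r)$ is at most
\[\exp\big(-Q^r/(2Q^{2C})\big)=\exp(-Q^{C+4}/2)\leq\exp(-4Q^{C+1}).\]
The number of such pairs $(Z,n)$ is at most $|A|^QQ^C\leq\exp(2Q^{C+1})$. So the probability that $\varphi$ fails is at most $\sum_{Q\geq2}\exp(-2Q^{C+1})<1$.
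\end{proof}

\begin{lemma}\label{lem:many}
Let $B\in Y^k$ and $j\geq1$, and suppose that $Y$ meets more than $2^{j/2}$ of the $j$-types over $B$. Then every $q_{B,j,\beta}$ is $O(k)$-compressible over $Y$.
\end{lemma}

\begin{proof}
Let $C=2K'$ and $r=3C+4=O(k)$. For each $B$ and $i$, fix in advance a map $\varphi_{B,i}$ as in Lemma~\ref{lem:disperser}, where $A$ is the set of $i$-types over $B$.

Let $Q$ be the number of $j$-types meeting $Y$. Then $Q\geq2$ and $Q^C>2^{K'j}$. Let $i\leq j$ be least such that $Y$ meets $Q$ of the $i$-types. Then $i\geq1$, and by minimality some two points of $Y$ name $i$. Let $Z$ be the set of $i$-types meeting $Y$. By \eqref{eq:types}, $\log_2|A|\leq2^{K'i}\leq Q^C$. The number given to $(j,\beta)$ is at most $Q^C$, so it lies in $\varphi_{B,i}(Z^r)$.

We transmit $B$, two points naming $i$, and $r$ points of $Y$ whose $i$-types are mapped to this number by $\varphi_{B,i}$. From these the decoder recovers $(j,\beta)$.
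\end{proof}

\subsection{The proof of Theorem~\ref{thm:average}}

\begin{proof}
Fix $Y$ and $f$. For each $j\geq5$, choose $B_j\in Y^k$ and $\beta_j$ by Lemma~\ref{lem:roundings}, and put $q_j=q_{B_j,j,\beta_j}$. Let $\mathcal{E}_j$ be the set of $j$-types over $B_j$ which meet $Y$.

Since $|\mathcal{E}_j|\leq|Y|$, only finitely many $j\geq5$ satisfy $|\mathcal{E}_j|>2^{j/2}$. Let $J$ be the largest of them, or $J=5$ if there are none. Then $q_J$ is $O(k)$-compressible over $Y$. In the first case this is Lemma~\ref{lem:many}, and in the second we can transmit the $5K$ bits of $\beta_5$ directly. Moreover,
\begin{equation}\label{eq:few}
|\mathcal{E}_j|\leq2^{j/2}\quad\text{for all }j>J.
\end{equation}

Let $j>J$ and $E\in\mathcal{E}_j$. On $E\cap Y$ the function $R_j\circ f=q_j$ is constant. By (R2) there is $s_{j,E}\in\{-1,0,1\}$ such that
\[R_j\circ f-R_{j-1}\circ f=s_{j,E}\,2^{-j}\quad\text{on }E\cap Y.\]
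Take $E'$ from Lemma~\ref{lem:type}, and let $g_{j,E}$ be the function
\[q_J+\tfrac12s_{j,E}1_{E'},\]
truncated to $[0,1]$. It is $O(k)$-compressible over $Y$.

The truncation has no effect on $Y$. Indeed, if $s_{j,E}=1$ then $f\leq1/2$ on $E\cap Y$ by (R2), so $q_J\leq1/2$ there by (R1). If $s_{j,E}=-1$ then $q_J>1/2$ on $E\cap Y$ in the same way.

Summing the telescoping series, we obtain on $Y$
\[f=q_J+\sum_{j>J}\sum_{E\in\mathcal{E}_j}s_{j,E}\,2^{-j}1_E=q_J+\sum_{j>J}\sum_{E\in\mathcal{E}_j}2^{1-j}(g_{j,E}-q_J).\]
By \eqref{eq:few}, the coefficients $2^{1-j}$ sum to at most
\[\sum_{j\geq6}2^{1-j/2}=\frac{1}{4(1-2^{-1/2})}<1.\]
So $f|_Y$ is a countable convex combination of the restrictions of $q_J$ and the $g_{j,E}$. Only finitely many functions are $O(k)$-compressible over $Y$, so collecting equal terms gives a finite one.
\end{proof}

\section{Exact agnostic compression}

We now combine the two constructions and apply the result to regression.

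\begin{theorem}\label{thm:main}
Let $\F\subseteq[0,1]^X$ have pseudo-dimension at most $d$. There are a decoder and $k=O(d2^d)$ with the following property. For every sample $S$ and every $f\in\F$, there are functions $g_1,\dots,g_n$, each $k$-compressible over $S$, and weights $p_i\geq0$ summing to $1$, such that on $X_S$
\[f=\sum_{i=1}^np_ig_i\qquad\text{and}\qquad a_{S,f}\leq g_i\leq b_{S,f}\ \text{ for all }i.\]
\end{theorem}

\begin{proof}
For any two functions $g^-,g^+:X\to[0,1]$, define non-decreasing maps $T_x:[0,1]\to[0,1]$ as follows. If $g^-(x)<g^+(x)$, let $T_x(t)$ be
\[\frac{t-g^-(x)}{g^+(x)-g^-(x)},\]
truncated to $[0,1]$. Otherwise let $T_x=0$. Write $Th$ for the function $x\mapsto T_x(h(x))$. By Remark~\ref{rem:pdim}, the class $\{Th\mid h\in\F\}$ has pseudo-dimension at most $d$. Fix in advance, for each pair $(g^-,g^+)$, a decoder for this class as in Theorem~\ref{thm:average}.

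Given $S$ and $f$, take $g^-,g^+$ from Proposition~\ref{prop:honest}. On $X_S$ we have $g^-\leq f\leq g^+$, and hence $f=g^-+(g^+-g^-)\,Tf$. By Theorem~\ref{thm:average}, $Tf=\sum_ip_ig'_i$ on $X_S$, where each $g'_i:X\to[0,1]$ is $O(d2^d)$-compressible over $X_S$ once $g^-$ and $g^+$ are known. Put
\[g_i=(1-g'_i)\,g^-+g'_i\,g^+.\]
This function takes values in $[0,1]$, and it is described by the descriptions of $g^-$, $g^+$ and $g'_i$ in turn. On $X_S$ it lies between $g^-$ and $g^+$, and $\sum_ip_ig_i=f$.
\end{proof}

\subsection{Piecewise concave losses}

\begin{definition}
A loss $\ell$ has \defn{at most $s$ breakpoints} if for each label $y$ there is a non-empty set $P_y\subseteq[0,1]$ of size at most $s$ such that $\ell(\cdot,y)$ is concave on every closed subinterval of $[0,1]$ whose interior is disjoint from $P_y$.
\end{definition}

The $\ell_p$ losses with $0<p\leq1$ and the quantile losses have one breakpoint, with $P_y=\{y\}$. The $\epsilon$-insensitive loss $\max(|t-y|-\epsilon,0)$ has at most two.

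\begin{corollary}\label{cor:concave}
Let $\F\subseteq[0,1]^X$ have pseudo-dimension at most $d$, and let $\ell$ have at most $s$ breakpoints. Then $\F$ has an exact agnostic compression scheme for $\ell$ of size $O(d2^d\log(2s))$. In particular, it has one of size $O(d2^d)$ for the $\ell_1$ loss.
\end{corollary}

\begin{proof}
Given $S$, let $S'$ consist of the examples $(x,t)$ with $(x,y)\in S$ and $t\in P_y$. Each of them is specified by an example from $S$ and $\lceil\log_2s\rceil$ bits. So a function which is $k$-compressible over $S'$ is $O(k\log(2s))$-compressible over $S$.

Let $f\in\F$, and apply Theorem~\ref{thm:main} to $S'$ and $f$. For $(x,y)\in S$, the interior of $[a_{S',f}(x),b_{S',f}(x)]$ is disjoint from $P_y$. By concavity,
\[\ell(f(x),y)\geq\sum_ip_i\,\ell(g_i(x),y).\]
Summing over $S$ shows that $\err_S(g_i)\leq\err_S(f)$ for some $i$.

Only finitely many functions are $k$-compressible over $S'$. One of them has least error on $S$, and its error is at most $\err_S(f)$ for every $f\in\F$.
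\end{proof}

\begin{corollary}\label{cor:binary}
For samples with labels in $\{0,1\}$, the class $\F$ has an exact agnostic scheme for the $\ell_1$ loss of size $O(\kb(d))$, and so of size $O(d^2\log^2(2d))$.
\end{corollary}

\begin{proof}
For $y\in\{0,1\}$, the map $t\mapsto|t-y|$ is affine on all of $[0,1]$. So the previous proof goes through with Theorem~\ref{thm:average} in place of Theorem~\ref{thm:main}.
\end{proof}

Conversely, an exact scheme for the $\ell_1$ loss, applied to a $\{0,1\}$-valued class, gives a binary compression scheme of the same size. So for binary labels, the optimal size as a function of $d$ is within a constant factor of the optimal $\kb(d)$.

\subsection{The $\ell_p$ losses}

In the next statement only the range $p\leq1$ is new. The case $p=\infty$ is the median argument of \cite{HKS}, and the negative part is from \cite{DMY,AHKS}. We give the short proofs.

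\begin{corollary}\label{cor:lp}
Let $0<p\leq\infty$. The following are equivalent.
\begin{enumerate}[(i)]
\item Every class of finite pseudo-dimension has an exact agnostic scheme of finite size for the $\ell_p$ loss.
\item $p\leq1$ or $p=\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $p\leq1$, (i) holds by Corollary~\ref{cor:concave}.

Let $p=\infty$, and assume that $\F$ is closed. Given $S$, let $\epsilon=\min_{f\in\F}\err_S(f)$. Let $\C$ consist of the conditions $h(x)\geq y-\epsilon$ and $h(x)\leq y+\epsilon$ for $(x,y)\in S$. From any $r=\lceil C_0d\rceil$ examples, the decoder returns a member of $\F$ with least maximal error on them. This function satisfies the conditions coming from those examples. By Fact~\ref{fac:vc}, Lemma~\ref{lem:rounded} applies to these functions, with every threshold equal to $29/30$. The pointwise $(N/3)$-th largest of the resulting $N$ functions satisfies all the conditions in $\C$.

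Let $1<p<\infty$, let $X=\{x\}$, and let $\F$ consist of all functions $X\to[0,1]$. Consider samples made of $u\geq1$ copies of $(x,0)$ and $v\geq1$ copies of $(x,1)$. The function $ut^p+v(1-t)^p$ has a unique minimiser, and this minimiser determines $u/v$. So an exact scheme needs infinitely many different outputs, while two distinct examples allow only finitely many descriptions of bounded size.
\end{proof}

Chernikov \cite{Chernikov} has recently obtained compression schemes for VC classes which are proper, meaning that the decoded function belongs to the class. This cannot be asked of Corollary~\ref{cor:concave}.

\begin{example}\label{exa:improper}
Let $X=\{x_1,x_2\}$, and let $\F$ consist of the functions $(t,t^2)$ for $t\in[0,1]$. This class is a chain, so it has pseudo-dimension $1$. On the sample with $u$ copies of $(x_1,1)$ and $v$ copies of $(x_2,0)$, where $1\leq u\leq v$, the $\ell_1$ error is $u(1-t)+vt^2$. Its unique minimiser is $t=u/2v$. By the counting argument above, no exact scheme of finite size takes all its values in $\F$.
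\end{example}

The exponential factor in Theorem~\ref{thm:main} comes only from Lemma~\ref{lem:rounded}, through Proposition~\ref{prop:honest}. Fact~\ref{fac:binary} cannot simply be substituted there, because the values $f(x)$ are not available to the decoder.

\begin{question}
Does Proposition~\ref{prop:honest} hold with a bound polynomial in $d$? A positive answer would make the bound in Corollary~\ref{cor:concave} polynomial in $d$.
\end{question}

\end{document}
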